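\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{conv}[theo]{Convention}
\newtheorem*{qu}{Question}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\kbar}{\overline{k}}

\title[On plane quartics attached to octic polynomials]{On plane quartics attached to\\ polynomials of degree eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elsenhans and Jahnel that, over an infinite field of characteristic not $2$, every Galois operation factoring through $S_8\subset\Sp_6(\mathbb F_2)$ occurs on the 28 bitangents of a nonsingular plane quartic. The curves are given by one explicit determinant. Their generic nonsingularity is obtained by specialising to the Klein quartic, and the theory of Cayley octads is not used.
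\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonsingular plane quartic over a field $k$ of characteristic $\neq2$. A \emph{bitangent} is a line over $\kbar$ that cuts out on $C$ twice a divisor, its contact divisor. Four bitangents are \emph{syzygetic} if the sum of their contact divisors is cut out by a conic. Classically, there are exactly 28 bitangents, and any two of them lie in exactly five syzygetic quadruples. See \cite[Section~6.1]{Do}, and \cite[Sections~1 and~2]{EJS} for arbitrary characteristic $\neq 2$. These two counts are all that our proof needs from the theory of quartics.

The permutations of the bitangents that preserve the syzygetic quadruples form a group $G\cong\Sp_6(\mathbb F_2)$, and the Galois group operates through it.

\begin{qu}
Which homomorphisms $\Gal(k^{\rm sep}/k)\to G$ come from a nonsingular plane quartic over $k$?
\end{qu}

Surjective examples over $\mathbb Q$ are due to T.~Shioda \cite{Sh} and R.~Ern\'e \cite{Er}. Over infinite fields, A.-S.~Elsenhans and J.~Jahnel realised all homomorphisms with image in the maximal subgroup of index $63$ \cite{EJS}, or in the maximal subgroup $U_{36}$ of index $36$ \cite{EJ}.

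This article concerns $U_{36}$. In Hesse's notation, the 28 bitangents are indexed by the edges $ij$ of the complete graph on $\{1,\dots,8\}$. The syzygetic quadruples are then the $210$ four-cycles and the $105$ perfect matchings, and $U_{36}$ is the group $S_8$ permuting the vertices. Call a labelling of the bitangents by edges \emph{admissible} if its syzygetic quadruples are these. We give a new proof of the following result.

\begin{theo}[{\cite[Theorem~1.2]{EJ}}]
\label{main}
Let $k$ be an infinite field of characteristic not $2$, let $l/k$ be a Galois extension, and let
$$\rho\colon\Gal(l/k)\hookrightarrow U_{36}=S_8$$
be an injective homomorphism. Then there is a nonsingular plane quartic over $k$ whose bitangents have field of definition $l$ and, in an admissible labelling, are permuted by every $\sigma\in\Gal(l/k)$ according to $\rho(\sigma)$.
\end{theo}

The family of curves we use is that of \cite{EJ}. There, one takes the roots $t_i$ of an octic polynomial without a $T^7$ term and proves that the eight points $(1:t_i:t_i^2:t_i^4)$ are the complete base locus of a net of quadrics, a Cayley octad. Nonsingularity of the associated quartic is deduced from the singular locus and the tangent spaces of the hypersurface of singular quadrics in $\mathbf P^9$, together with a non-coplanarity condition. The bitangents are then supplied by the theory of octads.

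We show that all these steps can be avoided. Once the net is written as a matrix, the polynomial $T^8+T$ visibly gives the Klein quartic. As nonsingularity is an open condition, this one curve, with one more term in characteristic $7$, replaces the analysis of singularities. Moreover, the 28 lines one writes down are told apart by their slopes, so they are all the bitangents. The base locus of the net never has to be determined.

\begin{rem}[Earlier work]
The two determinant identities in Proposition~\ref{bitangents} are classical and go back to Hesse; cf.\ \cite[Section~3]{PSV}. The choice of the $t_i$ in the final step is a linear-algebra version of the choice of a generator of an \'etale algebra in \cite{EJ}. The equations that we obtain have the shape $x^3+xy^3+\cdots$ of Shioda's family of type $E_7$ \cite{Sh}. A related method, based on cuspidal cubics, the Weyl group, and descent of surfaces, is used by L.~Karras \cite{Ka} for del Pezzo surfaces of degree one over finite fields. We need none of these three tools.
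\end{rem}

\begin{conv}
Throughout, $k$ has characteristic $\neq2$, and algebraic extensions of $k$ are taken inside a fixed algebraic closure $\kbar$.
\end{conv}

\section{Symmetric determinants with prescribed Galois operation}

Let $H\subset\kbar{}^{\,8}$ be the hyperplane $t_1+\dots+t_8=0$. For $t\in H$, write
$$f(T)=\prod_{i=1}^8(T-t_i)=T^8+a_6T^6+a_5T^5+\dots+a_0$$
and put
$$
M=\begin{pmatrix}
2a_0z & a_1z & a_2z-x & a_4z-y\\
a_1z & 2x & a_3z & a_5z\\
a_2z-x & a_3z & 2y & a_6z\\
a_4z-y & a_5z & a_6z & 2z
\end{pmatrix},
\qquad C_t\colon\ \det M=0 .
$$
The matrix is chosen so that the column vector $v(T)=(1,T,T^2,T^4)^\top$ satisfies $v(T)^\top Mv(T)=2zf(T)$. Hence the linear forms $b_{ij}=v(t_i)^\top Mv(t_j)$ in $x,y,z$ satisfy
\begin{equation}
\label{bij}
b_{ii}=0,\qquad b_{ij}=b_{ji}\equiv-(t_i-t_j)^2\big(x+(t_i+t_j)^2y\big)\pmod z .
\end{equation}
Call $t\in H$ \emph{good} if $C_t$ is a nonsingular quartic and the 28 elements $(t_i+t_j)^2$, for $i<j$, are distinct. The second condition forces the $t_i$ to be distinct.

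\begin{lem}
\label{klein}
The good points form a nonempty Zariski open subset of $H$.
\end{lem}

\begin{proof}
Both conditions are open. Since $H$ is irreducible, it suffices to satisfy them separately. For two different edges $ij$ and $mn$, the difference $(t_i+t_j)^2-(t_m+t_n)^2$ is a product of two nonzero linear forms, each in at most four variables. Neither vanishes identically on $H$, so the second condition holds generically.

For the first, let $t$ consist of the roots of $f=T^8+T-c$, where $c=1$ in characteristic $7$ and $c=0$ otherwise. Then
$$
\det M=\det\begin{pmatrix}
-2cz&z&-x&-y\\ z&2x&0&0\\ -x&0&2y&0\\ -y&0&0&2z
\end{pmatrix}
=-4\,(x^3z+xy^3+yz^3+4cxyz^2).
$$
The points at infinity are $(1:0:0)$ and $(0:1:0)$. They are nonsingular because of the terms $x^3z$ and $xy^3$. The affine equation $g=x^3+xy^3+y+4cxy$ satisfies
$$9g-3x\,\partial_xg-2y\,\partial_yg=y\,(7+16cx).$$
By the choice of $c$, an affine singular point therefore has $xy=0$. Then $g=0$ gives $x=y=0$. But $\partial_yg(0,0)=1$, so $C_t$ is nonsingular.
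\end{proof}

\begin{prop}
\label{bitangents}
Let $t\in H$ be good.

\noindent
{\rm a)} The lines $L_{ij}\colon b_{ij}=0$, for $i<j$, are the 28 bitangents of $C_t$.

\noindent
{\rm b)} This labelling is admissible.
\end{prop}

\begin{proof}
a) By (\ref{bij}), the $L_{ij}$ are 28 distinct lines. Complete the independent vectors $v(t_i),v(t_j)$ to a basis of $\kbar{}^{\,4}$. Modulo $b_{ij}$, the Gram matrix of $M$ in this basis is
$$\begin{pmatrix}0&N\\ N^\top&*\end{pmatrix},$$
with blocks of size $2\times2$, and its determinant is $(\det N)^2$. Thus $\det M$ restricts to a square on $L_{ij}$. This square is nonzero, since a nonsingular quartic contains no line. So each $L_{ij}$ is a bitangent, and there is no room for others.

\smallskip\noindent
b) For distinct $i,j,m,n$, the Gram determinant of $v(t_i),v(t_j),v(t_m),v(t_n)$ is a constant multiple of $\det M$, and so vanishes on $C_t$. The diagonal entries being zero, it expands to
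$$q^2-4\,b_{ij}b_{jm}b_{mn}b_{ni},\qquad\text{where}\quad q=b_{ij}b_{mn}+b_{jm}b_{ni}-b_{im}b_{jn}.$$
Hence the conic $q=0$ cuts out the sum of the contact divisors of $L_{ij}$, $L_{jm}$, $L_{mn}$, and $L_{ni}$. That is, all $210$ four-cycles are syzygetic. Two adjacent edges already lie in five four-cycles, so every other syzygetic quadruple is a perfect matching. There are $\binom{28}2\cdot5/6-210=105$ such quadruples, and this is the number of all perfect matchings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Identify the finite group $\Gamma=\Gal(l/k)$ with a subgroup of $S_8$ via $\rho$. It operates semilinearly on the $l$-vector space $H\cap l^8$ by
$$(\sigma*t)_i=\sigma(t_{\sigma^{-1}(i)}).$$
A finite-dimensional $l$-vector space with a semilinear $\Gamma$-operation has a basis of invariant vectors (Hilbert's Theorem~90, in the form \cite[Lemma~2.3.8]{GS}). As $k$ is infinite, the $k$-span of such a basis is Zariski dense in $H$. By Lemma~\ref{klein}, it contains a good point $t$. Being invariant, this point satisfies
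$$\sigma(t_i)=t_{\sigma(i)}\qquad\text{for all }\sigma\in\Gamma\text{ and all }i.$$

Consequently, $f$, $M$, and the nonsingular quartic $C_t$ are defined over $k$. The forms $b_{ij}$ have coefficients in $l$, and $\sigma(b_{ij})=b_{\sigma(i)\sigma(j)}$. By Proposition~\ref{bitangents}, the bitangents are thus defined over $l$ and permuted as prescribed. Finally, $S_8$ operates faithfully on the edges, so no $\sigma\neq1$ fixes all the bitangents. Their field of definition is therefore exactly $l$.
\end{proof}

The proof is complete. We close with two illustrations.

\begin{rem}
The bitangents have a closed formula. Put $u=t_i+t_j$ and $w=t_i^2+t_j^2$. Subtracting $z(f(t_i)+f(t_j))=0$ from $b_{ij}$ and dividing by $-(t_i-t_j)^2$, one finds
$$L_{ij}\colon\ x+u^2y+u\,(uw^2+a_6uw+a_5w+a_3)\,z=0 .$$
For the roots $0$ and $-1$ of $T^8+T$, this is the familiar bitangent $x+y+z=0$ of the Klein quartic.
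\end{rem}

\begin{ex}
Over $\mathbb Q$, the polynomial $T^8+T-1$ gives the quartic
$$x^3z+xy^3+yz^3+4xyz^2=0 .$$
It is nonsingular, because its reduction modulo $7$ is. The polynomial arises from $T^8-T-1$ by $T\mapsto-T$, so its Galois group is $S_8$ \cite{Os}. The rational linear relations among its roots then form a proper $S_8$-submodule of $\mathbb Q^8$ containing $(1,\dots,1)$, which must be the line spanned by this vector. Hence the $(t_i+t_j)^2$ are distinct, and the Galois group of the 28 bitangents is the whole of $U_{36}$.
\end{ex}

\end{document}
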